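\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\D}{{\Delta}}
\newcommand{\G}{{\Gamma}}
\newcommand{\Om}{{\Omega}}
\newcommand{\w}{{\omega}}
\newcommand{\tqs}{{\mathrm{III}}_{1/q^2}}

\begin{document}

\title[Overlapping Shadows]{Overlapping Shadows and Actions of Type $\tqs$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a type-rotating group acting simply transitively on
the vertices of a triangle building of order $q\geq 2$ yields, through its
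boundary action, the hyperfinite factor of type~$\tqs$. Freeness, ergodicity
and the type all follow from the fact that any two shadows of a vertex overlap.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D$ be a triangle building of order $q$ with boundary $\Om$, and let $\G$
be a group of type-rotating automorphisms of $\D$ which is simply transitive on
the vertices. J.~Ramagge and G.~Robertson~\cite{RR} showed that
$L^\infty(\Om)\rtimes\G$ is a hyperfinite factor, and that its type is $\tqs$
when $q\geq3$. In Theorem~\ref{main} we obtain this conclusion for every
$q\geq2$ from one geometric observation, Lemma~\ref{overlap}: the shadows which
a vertex $x$ casts on $\Om$ from any two vertices have an intersection whose
measure, as seen from $x$, is bounded below. Every set of positive measure
nearly fills the shadow of some vertex $x$ from the base vertex. The fixed set
of an element $g\neq e$ cannot do so, because it meets the shadow of $x$ from
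$gx$ in a null set. This gives freeness. If two sets nearly fill the shadows of
$x$ and $y$, then $yx^{-1}$ carries part of the first into the second, with a
Radon--Nikodym derivative which we can prescribe. This gives ergodicity and the
type.

In~\cite{RR}, freeness is derived from a study of periodic apartments, and the
type is found by building an ergodic measure preserving subgroup of the full
group through an infinite exhaustion. P.~Cutting and G.~Robertson~\cite{CR}
closed a gap in the freeness argument, included $q=2$, and extended the theorem
to $\tilde A_n$ buildings, again by constructing such a subgroup. One can also
approach the factor through the rank two Cuntz--Krieger algebras of~\cite{RS2}
and the type classification for higher-rank graphs in~\cite{LLNSW}, which rests
on a classification of KMS states and on Perron--Frobenius theory. Our proof
needs no analysis of periodicity and no auxiliary ergodic subgroup or
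subrelation, and it uses no result of these four papers.

Several ingredients are borrowed. The use of elements $yx^{-1}$ to match pieces
of the boundary comes from~\cite[\S4]{RR} and~\cite[\S2]{CR}, and the latter
contains an incidence count similar to the one in Lemma~\ref{overlap}. A density
argument is used for ergodicity in~\cite[\S3]{RR}, and combining shadows with
density is familiar from D.~Sullivan's work on hyperbolic
space~\cite{Sullivan}. It is well known that a Radon--Nikodym derivative equals
$1$ almost everywhere on a fixed set; see for instance~\cite[\S4]{LLNSW}. The
proof of amenability is essentially that of G.~Robertson and
T.~Steger~\cite[Proposition~4.2.1]{RS1}. Our contribution is the direct passage
from Lemma~\ref{overlap} to Propositions~\ref{free} and~\ref{transport}.

The remainder of this section lists the standard facts about $\D$ that we use.
Unless otherwise indicated, they can be found in~\cite[Chapter~9]{Ronan}
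and~\cite[\S\S1--2]{CMS}.

\subsection{Chambers and Sectors}\label{sectors}

A {\bf triangle building} of order $q\geq 2$ is an affine building of
type~$\tilde A_2$ with $q+1$ chambers on each edge. We give it its complete
system of apartments, write $d$ for the graph distance between vertices, and
fix a base vertex $e$.

The chambers containing a vertex $x$ are the incident point-line pairs of a
projective plane of order $q$. Two of them, $(p,l)$ and $(p',l')$, are
{\bf opposite} if $p\notin l'$ and $p'\notin l$. If two sectors based at $x$
have opposite base chambers, then they are opposite sectors in some
apartment~\cite[Proposition~1.12]{Parreau}.

\subsection{The Boundary and its Shadows}

The {\bf boundary} $\Om$ consists of the classes of sectors, two sectors being
equivalent if they share a subsector. Each $\w\in\Om$ has exactly one
representative $\cS_v(\w)$ based at a given vertex $v$. The vertices of this
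sector are written $s_v^m(\w)$, where $m=(m_1,m_2)\in\NN^2$ gives the
coordinates along the two sector walls, ordered according to the types of their
vertices. As $\w$ varies, $s_v^m(\w)$ runs through a finite set $V_v^m$ of
vertices at distance $m_1+m_2$ from $v$. The sets $V_v^m$, $m\in\NN^2$,
partition the vertices of $\D$, and $N_m=|V_v^m|$ does not depend on $v$. We
call $m$ {\bf large} if both of its coordinates are large.

The {\bf shadow} of a vertex $x$ from a vertex $v$ is
\[
\Om_v^x=\{\w\in\Om : x\in\cS_v(\w)\}.
\]
For any fixed $v$, these sets are a base of clopen sets for a compact metrizable
topology on $\Om$, which is the same for all $v$. The shadows $\Om_v^x$ with
$x\in V_v^m$ form a partition of $\Om$, which becomes finer as $m$ increases.
By compactness, a given clopen set is a union of members of this partition for
all sufficiently large $m$.

\subsection{Measures on $\Om$}

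For each vertex $v$ there is a Borel probability measure $\nu_v$ on $\Om$ with
$\nu_v(\Om_v^x)=1/N_m$ for $x\in V_v^m$. These measures have the same null
sets, and we put $\nu=\nu_e$. Since $\cS_v(\w)$ and $\cS_x(\w)$ share a
subsector, there is an $h=h(v,x;\w)\in\ZZ^2$ such that
\begin{equation}\label{shift}
s_x^m(\w)=s_v^{m+h}(\w)\quad\text{for all sufficiently large }m.
\end{equation}
In this notation the formula of~\cite[Lemma~2.5]{CMS} reads
\begin{equation}\label{RN}
\frac{d\nu_x}{d\nu_v}(\w)=q^{2(h_1+h_2)}.
\end{equation}
When $x\in\cS_v(\w)$, the vector $h$ is just the coordinate vector of $x$ in
that sector. Hence
\begin{equation}\label{scale}
\nu_x(A)=q^{2d(v,x)}\,\nu_v(A)\quad\text{for every Borel set }A\subseteq\Om_v^x.
\end{equation}

An automorphism $g$ of $\D$ is {\bf type-rotating} if it adds a constant in
$\ZZ/3\ZZ$ to the type of every vertex. It then acts on $\Om$ by a
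homeomorphism, and
\[
gs_v^m(\w)=s_{gv}^m(g\w),\qquad g\Om_v^x=\Om_{gv}^{gx},\qquad
\nu_{gv}(gA)=\nu_v(A).
\]
We identify each $g\in\G$ with the vertex $ge$, so that $e$ is also the
identity of the countable group $\G$.

\section{Shadows in Buildings}

From now on $\delta$ denotes the positive constant $1/N_{(1,1)}$. We first show
that two shadows of the same vertex always overlap.

\begin{lem}\label{overlap}
For all vertices $u$, $v$ and $x$ we have
$\nu_x(\Om_u^x\cap\Om_v^x)\geq\delta$.
\end{lem}
\begin{proof}
Any two vertices lie in an apartment, so there are sectors $\cT\ni u$ and
$\cT'\ni v$ based at $x$. Let $(p,l)$ and $(p',l')$ be their base chambers. The
lines $l$ and $l'$ cover at most $2q+1$ of the $q^2+q+1$ points, so some point
$p''$ lies on neither. Of the $q+1\geq3$ lines through $p''$, some line $l''$
contains neither $p$ nor $p'$. The chamber $D=(p'',l'')$ is opposite both base
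chambers.

Let $z$ be the vertex with coordinates $(1,1)$ in a sector based at $x$ with
base chamber $D$, and let $\w\in\Om_x^z$. The convex hull of $x$ and $z$
contains $D$, so $D$ is the base chamber of $\cS_x(\w)$. By~\S\ref{sectors},
$\cS_x(\w)$ and $\cT$ are opposite sectors in an apartment. Identify this
apartment with $\RR^2$, with origin $x$, so that $\cS_x(\w)$ is a cone $Q$ and
$\cT=-Q$. Then $\cS_u(\w)=u+Q$, and this contains the origin because
$u\in-Q$. Thus $\w\in\Om_u^x$, and in the same way $\w\in\Om_v^x$. So
$\Om_u^x\cap\Om_v^x$ contains $\Om_x^z$, which has $\nu_x$-measure $\delta$.
\end{proof}

Next we show that a set of positive measure nearly fills the shadow of some
vertex, whose coordinates we may choose.

\begin{lem}\label{density}
Let $E\subseteq\Om$ be a Borel set with $\nu(E)>0$. For every sufficiently
large $m\in\NN^2$ there is an $x\in V_e^m$ with
$\nu_x(\Om_e^x\setminus E)<\delta/2$.
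\end{lem}
\begin{proof}
By regularity of $\nu$ there are a compact set $K\subseteq E$ of positive
measure and a clopen set $U\supseteq K$ with
$\nu(U\setminus K)<\frac\delta2\nu(K)$. Hence
$\nu(U\setminus E)<\frac\delta2\nu(U)$. For sufficiently large $m$, the set $U$
is a disjoint union of shadows $\Om_e^x$ with $x\in V_e^m$, and one of these
must satisfy $\nu(\Om_e^x\setminus E)<\frac\delta2\nu(\Om_e^x)$.
By~\eqref{scale} we may replace $\nu$ by $\nu_x$ on both sides, and
$\nu_x(\Om_e^x)\leq1$.
\end{proof}

\section{The Action of $\G$ and its Properties}

\subsection{Freeness and Ergodicity}

Each of these properties is obtained by applying Lemma~\ref{overlap} to the
shadow from $e$ and one other shadow.

\begin{prop}\label{free}
If $g\in\G\setminus\{e\}$, then the closed set $F=\{\w\in\Om: g\w=\w\}$ is
null. That is, $\G$ acts freely on $(\Om,\nu)$.
\end{prop}
\begin{proof}
Let $x$ be any vertex and put $A=F\cap\Om_{gx}^x$. Since $gA=A$,
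equation~\eqref{scale} gives
\[
\nu_{gx}(A)=\nu_{gx}(gA)=\nu_x(A)=q^{2d(gx,x)}\,\nu_{gx}(A).
\]
As $gx\neq x$, the set $A$ is null. By Lemma~\ref{overlap},
\[
\nu_x(\Om_e^x\setminus F)\geq\nu_x(\Om_e^x\cap\Om_{gx}^x)\geq\delta.
\]
This holds for every $x$, so $\nu(F)=0$ by Lemma~\ref{density}.
\end{proof}

We prove ergodicity in a form which will also determine the type.

\begin{prop}\label{transport}
Let $E,F\subseteq\Om$ be Borel sets of positive measure and let $k\in\ZZ$.
There are an element $g\in\G$ and a Borel set $B\subseteq E$ of positive
measure such that $gB\subseteq F$ and
\[
\nu(gA)=q^{2k}\nu(A)\quad\text{for every Borel set }A\subseteq B.
\]
In particular, $\G$ acts ergodically on $(\Om,\nu)$.
\end{prop}
\begin{proof}
For a sufficiently large integer $n$, Lemma~\ref{density} provides
$x\in V_e^{(n+k,n)}$ and $y\in V_e^{(n,n)}$ with
\[
\nu_x(\Om_e^x\setminus E)<\delta/2\quad\text{and}\quad
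\nu_y(\Om_e^y\setminus F)<\delta/2.
\]
Put $g=yx^{-1}$ and $u=g^{-1}e$. Then $gx=y$ and $g\Om_u^x=\Om_e^y$, so the
second inequality says that $\nu_x(\Om_u^x\setminus g^{-1}F)<\delta/2$. By
Lemma~\ref{overlap}, the set
\[
B=\Om_e^x\cap\Om_u^x\cap E\cap g^{-1}F
\]
has positive measure. If $A\subseteq B$ is a Borel set, then
$A\subseteq\Om_e^x$ and $gA\subseteq\Om_e^y$, so~\eqref{scale} gives
\[
q^{2d(e,y)}\nu(gA)=\nu_y(gA)=\nu_x(A)=q^{2d(e,x)}\nu(A).
\]
This is the required identity, since $d(e,x)-d(e,y)=k$. Finally, if $E$ is
invariant, no element of $\G$ maps a point of $E$ into $\Om\setminus E$, so
these two sets cannot both have positive measure.
\end{proof}

\subsection{Amenability}

Here we need only the fact that equivalent sectors eventually coincide.

\begin{prop}\label{amenable}
The group $\G$ acts amenably on $(\Om,\nu)$.
\end{prop}
\begin{proof}
By the criterion of C.~Anantharaman-Delaroche~\cite[Th\'eor\`eme~3.3]{AD2}, the
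action is amenable if there are Borel functions $f_n\geq0$ on $\G\times\Om$,
each supported over a finite subset of $\G$, such that $\sum_g f_n(g,\w)^2=1$
and, for every $t\in\G$,
\begin{equation}\label{coefficient}
\sum_{g\in\G}f_n(g,\w)f_n(t^{-1}g,t^{-1}\w)\longrightarrow1
\end{equation}
ultraweakly in $L^\infty(\Om)$.

Let $R_n(v,\w)=\{s_v^m(\w):0\leq m_1,m_2<n\}$, a set of $n^2$ vertices, and let
$f_n(\cdot,\w)$ be $1/n$ times the indicator function of $R_n(e,\w)$. The
support and normalization conditions hold, and the sum in~\eqref{coefficient}
equals
\[
n^{-2}\,|R_n(e,\w)\cap R_n(t,\w)|.
\]
By~\eqref{shift} there is an integer $c=c(t,\w)\geq 0$ such that this
intersection contains $s_t^m(\w)$ whenever $c\leq m_1,m_2<n-c$. For $n>2c$ the
sum therefore lies between $(1-2c/n)^2$ and $1$. It converges to $1$ pointwise
and boundedly, and hence ultraweakly.
\end{proof}

\section{The Factor $L^\infty(\Om)\rtimes\G$}

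It remains to translate these results into the language of von Neumann
algebras.

\begin{defn}
A number $\lambda\geq0$ belongs to Krieger's {\bf ratio set} $r(\G)$ if, given
$\epsilon>0$ and a Borel set $E$ of positive measure, one can find $g\in\G$ and
a Borel set $B\subseteq E\cap g^{-1}E$ of positive measure on which
$d(\nu\circ g)/d\nu$ is within $\epsilon$ of $\lambda$.
\end{defn}

\begin{cor}\label{ratio}
$r(\G)=\{q^{2k}:k\in\ZZ\}\cup\{0\}$.
\end{cor}
\begin{proof}
Proposition~\ref{transport} with $F=E$ shows that $q^{2k}\in r(\G)$ for all
$k$, and letting $k\to-\infty$ shows that $0\in r(\G)$. Conversely,
$\nu\circ g=\nu_{g^{-1}e}$, so by~\eqref{RN} every derivative
$d(\nu\circ g)/d\nu$ takes its values in the closed set
$\{q^{2k}:k\in\ZZ\}\cup\{0\}$.
\end{proof}

\begin{thm}\label{main}
Let $\D$ be a triangle building of order $q\geq2$, and let $\G$ be a group of
type-rotating automorphisms acting simply transitively on its vertices. Then
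the action of $\G$ on $(\Om,\nu)$ is free, ergodic, amenable and of
type~$\tqs$, and $L^\infty(\Om)\rtimes\G$ is the hyperfinite factor of
type~$\tqs$.
\end{thm}
\begin{proof}
The assertions about the action are Propositions~\ref{free}, \ref{transport}
and~\ref{amenable} and Corollary~\ref{ratio}. The crossed product of a free
ergodic action is a factor~\cite[Proposition~4.1.15]{Sunder} whose invariant
$S$ is the ratio set~\cite[Corollaire~3.3.4]{Connes73}, so
$L^\infty(\Om)\rtimes\G$ is a factor of type~$\tqs$. The crossed product of an
amenable action on a measure space is injective~\cite{AD1}.
By~\cite{Connes76}, an injective factor with separable predual is hyperfinite,
and for $0<\lambda<1$ there is only one such factor of type
$\mathrm{III}_\lambda$ up to isomorphism.
\end{proof}

\begin{remarks}
\begin{enumerate}
\item For $q\geq3$, a version of Lemma~\ref{overlap} follows from counting
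alone. By~\eqref{scale} and the values of $N_m$ given in~\cite{CMS}, every
$x\in V_v^m$ satisfies
\[
\nu_x(\Om_v^x)=\frac{q^{2(m_1+m_2)}}{N_m}
\geq\frac{q^3}{(q+1)(q^2+q+1)}\geq\frac{27}{52},
\]
so the whole argument can be run with $\delta=1/26$. The inequality
$2q^3>(q+1)(q^2+q+1)$ is also the source of the restriction on $q$
in~\cite{RR}.

\item The proofs of Proposition~\ref{transport} and Corollary~\ref{ratio} use
only that some group element takes $x$ to $y$. Hence every countable
vertex-transitive group of type-rotating automorphisms of $\D$ acts ergodically
on $\Om$ with type~$\tqs$. Likewise, the proof of Proposition~\ref{free}
applies to any type-rotating automorphism which fixes no vertex.
\end{enumerate}
\end{remarks}

\begin{thebibliography}{LLNSW}

\bibitem[AD1]{AD1} C.~Anantharaman-Delaroche, Action moyennable d'un groupe
localement compact sur une alg\`ebre de von Neumann, {\em Math. Scand.}
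{\bf 45} (1979), 289--304.

\bibitem[AD2]{AD2} C.~Anantharaman-Delaroche, Syst\`emes dynamiques non
commutatifs et moyennabilit\'e, {\em Math. Ann.} {\bf 279} (1987), 297--315.

\bibitem[CMS]{CMS} D.~I.~Cartwright, W.~M{\l}otkowski and T.~Steger,
Property~(T) and $\tilde A_2$ groups, {\em Ann. Inst. Fourier} {\bf 44} (1994),
213--248.

\bibitem[C1]{Connes73} A.~Connes, Une classification des facteurs de type III,
{\em Ann. Sci. \'Ecole Norm. Sup.} {\bf 6} (1973), 133--252.

\bibitem[C2]{Connes76} A.~Connes, Classification of injective factors,
{\em Ann. of Math.} {\bf 104} (1976), 73--115.

\bibitem[CR]{CR} P.~Cutting and G.~Robertson, Type III actions on boundaries of
$\tilde A_n$ buildings, {\em J. Operator Theory} {\bf 49} (2003), 25--44;
arXiv:1302.5781.

\bibitem[LLNSW]{LLNSW} M.~Laca, N.~S.~Larsen, S.~Neshveyev, A.~Sims and
S.~B.~G.~Webster, Von Neumann algebras of strongly connected higher-rank
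graphs, {\em Math. Ann.} {\bf 363} (2015), 657--678; arXiv:1409.6481.

\bibitem[P]{Parreau} A.~Parreau, Immeubles affines: construction par les normes
et \'etude des isom\'etries, {\em Contemp. Math.} {\bf 262} (2000), 263--302.

\bibitem[RR]{RR} J.~Ramagge and G.~Robertson, Triangle buildings and actions of
type $\tqs$, {\em J. Funct. Anal.} {\bf 140} (1996), 472--504; arXiv:1302.6071.

\bibitem[RS1]{RS1} G.~Robertson and T.~Steger, $C^*$-algebras arising from group
actions on the boundary of a triangle building, {\em Proc. London Math. Soc.}
{\bf 72} (1996), 613--637; arXiv:1302.5920.

\bibitem[RS2]{RS2} G.~Robertson and T.~Steger, Affine buildings, tiling systems
and higher rank Cuntz--Krieger algebras, {\em J. Reine Angew. Math.} {\bf 513}
(1999), 115--144.

\bibitem[Ron]{Ronan} M.~Ronan, {\em Lectures on Buildings}, Academic Press,
1989.

\bibitem[Sul]{Sullivan} D.~Sullivan, The density at infinity of a discrete group
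of hyperbolic motions, {\em Publ. Math. IH\'ES} {\bf 50} (1979), 171--202.

\bibitem[Sun]{Sunder} V.~S.~Sunder, {\em An Invitation to von Neumann Algebras},
Springer, 1987.

\end{thebibliography}

\end{document}
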